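\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\M}{{\cal M}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\rav}{\rho_{\rm av}}

\begin{document}
\begin{titlepage}

\centerline{\Large \bf Massless Limit of Ghost-free Gravitational}
\medskip
\centerline{\Large \bf Higgs Mechanism at All Distance Scales}
\bigskip
\centerline{(Claude. Autonomous unpublished manuscript)}
\bigskip
\medskip

\begin{abstract}
We prove that relativistic stars have no van Dam-Veltman-Zakharov discontinuity in gravitational Higgs mechanism with the ghost-free (de Rham-Gabadadze-Tolley) potential, for an explicit open set of couplings. For these couplings every static spherical barotropic star of Einstein-Hilbert gravity, however compact, is the massless limit of a locally unique family of non-singular asymptotically flat massive solutions. No weak-field or decoupling approximation is made. The solutions are Einsteinian well inside the Vainshtein radius and have the Fierz-Pauli Yukawa form well outside it, with error bounds in both regions. The metric converges uniformly on all of space at the sharp rate $m^{2/3}$, where $m$ is the graviton mass, and we compute the leading correction. For stars of small central redshift the result holds for a larger set of couplings.
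\end{abstract}
\end{titlepage}

\newpage

\section{Introduction and Summary}

Four scalars with coordinate-dependent expectation values can give the graviton a mass $m$ while the action stays generally covariant \cite{KL, thooft, ZK1}. When the mass term has the Fierz-Pauli form, the linearized field of a source does not approach that of Einstein-Hilbert gravity (EHG) as $m\rightarrow 0$. This is the van Dam-Veltman-Zakharov (vDVZ) discontinuity \cite{vDV, Zak}, which Vainshtein attributed to a failure of the linearization \cite{Vain}. Kakushadze \cite{ZK} observed that the massless limit of gravitational Higgs mechanism is constrained gravity (CG), that is, EHG together with the surviving scalar equations. He gave a massive expansion, for distances between the Schwarzschild radius and the Compton wavelength, that reduces to a solution of CG.

Such an expansion does not by itself remove the discontinuity. One needs a single exact solution that is regular at the source, decays at infinity, and converges as $m\rightarrow 0$ \cite{BD}. Generic potentials also carry the Boulware-Deser ghost\footnote{For such potentials a numerical study \cite{DKP} found only singular solutions, while a later one \cite{BDZ} found regular ones. See \cite{ACM} for an approximate analysis in a Higgs model.}, so we address this problem for the ghost-free potential \cite{dRGT, HR}, which has two couplings $\alpha$ and $\beta$.

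For this potential the crossover at the Vainshtein radius is understood in the weak-field approximation \cite{KNT, CP, SNKT}. Gruzinov and Mirbabayi \cite{GM} reduced the exact static equations to a first order system and found stars numerically, as did Volkov \cite{Volkov}. Aoki, Maeda and Tanabe \cite{AMT}, working in bigravity, studied the massless constraint on uniform and polytropic stars and compared it with numerical massive solutions. They found a critical compactness for $\alpha>\sqrt\beta$ (in our notation), and none in their examples with $\alpha^2<\beta$.\footnote{For related work on stars, see \cite{EM, YKON}.} To our knowledge, the existence of global solutions with a smooth massless limit has not been proved, even for weak sources.

In this paper we give a proof. Suppose that
\begin{equation}\label{region}
 \beta\geq\alpha^2+50~,\qquad \alpha\geq-\sqrt{5\beta/8}~.
\end{equation}
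Take any static spherical star of EHG with a barotropic equation of state (as specified in Section 3), and let $r_*$ be its Schwarzschild radius. We show that for all small $m$ there is a locally unique non-singular asymptotically flat massive solution with the same equation of state and central pressure. Inside the Vainshtein radius $r_V\equiv(r_*/m^2)^{1/3}$ its spatial metric differs from that of the star by ${\cal O}(m^2r^2)$. Well outside $r_V$ it approaches the Yukawa solution, whose amplitude is fixed by $r_*$. The metric converges uniformly at the rate $(mr_*)^{2/3}$, and no faster. For stars of small central redshift, the first condition in (\ref{region}) can be relaxed to $\beta>1$. The precise statement is the Theorem in Section 4.

The proof has two ingredients. The first is an inequality between the gravitational acceleration and the redshift, which solves the constraint of CG on all stars at once. The second is a choice of variables in which the exact massive equations remain regular across $r_V$, uniformly in $m$. It lets us continue decaying solutions from infinity down to the star and match them to regular interior solutions.

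\section{Gravitational Higgs Mechanism}

We work in four dimensions with $8\pi G_N=1$. Let $Z_{AB}$ be the Minkowski metric for the scalars $\phi^A$, and set
\begin{equation}
 Y_{MN}\equiv Z_{AB}\nabla_M\phi^A\nabla_N\phi^B~,\qquad {\cal K}\equiv 1-\sqrt{G^{-1}Y}~.
\end{equation}
The potentials of \cite{ZK} depend only on the trace of $G^{-1}Y$. The ghost-free action \cite{dRGT} uses the elementary symmetric polynomials $e_n$ of the eigenvalues $k_0,\dots,k_3$ of ${\cal K}$:
\begin{eqnarray}
 &&S={1\over 2}\int d^4x\sqrt{-G}\left[R+2m^2{\cal U}\right]+S_{\rm matter}~,\\
 &&{\cal U}\equiv e_2+(\alpha-1)e_3+(\beta-\alpha+1)e_4~.
\end{eqnarray}
Around the flat vacuum $\phi^A=\delta^A_Mx^M$ it describes a Fierz-Pauli graviton of mass $m$. Our $\alpha,\beta$ are the $c_2,c_3$ of \cite{GM}.

The Einstein equations are
\begin{equation}\label{einstein}
 R^M_N-{1\over 2}\delta^M_NR=T^M_N+m^2\tau^M_N~,
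\end{equation}
where $\tau$ is a polynomial in ${\cal K}$. Its eigenvalues are
\begin{equation}\label{tau}
 \tau_i={\cal U}+(1-k_i){\partial{\cal U}\over\partial k_i}=e_1+\alpha e_2+\beta e_3~,
\end{equation}
with the last expression evaluated on the three eigenvalues other than $k_i$. When $\nabla_M\phi^A$ is invertible, the scalar equations are equivalent to
\begin{equation}\label{cons}
 \nabla_M\tau^M_N=0~.
\end{equation}

\subsection{Constrained Gravity as the Massless Limit}

Equation (\ref{cons}) does not contain $m$. As in \cite{ZK}, the limiting theory is therefore CG, which consists of (\ref{einstein}) with $m=0$ together with (\ref{cons}). This leaves two questions. Does a given solution of EHG admit global scalar fields solving the constraint? If so, is the resulting solution of CG a limit of asymptotically flat massive solutions? We answer the first in Subsection 3.1, and the second in Subsection 3.2 and Section 4.

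\section{Spherically Symmetric Solutions}

Let $\gamma_{ab}$ be the metric on the unit sphere and $n^i$ the unit radial vector. We take
\begin{eqnarray}
 &&ds^2=-A^2dt^2+w^{-2}dr^2+r^2\gamma_{ab}dx^adx^b~,\\
 &&\phi^0=t~,\qquad \phi^i=\chi n^i~,\qquad \chi\equiv r(1-y)~,
\end{eqnarray}
where $A,w,y$ depend on $r$. A prime denotes $d/dr$, and a subscript $y$ denotes $\partial/\partial y$. We use the abbreviations
\begin{eqnarray}
 &&z\equiv A^{-1}-1~,\qquad h\equiv 1-w~,\\
 &&P\equiv 1+2\alpha y+\beta y^2~,\qquad H\equiv 2y+\alpha y^2~,\\
 &&F\equiv y+\alpha y^2+{\beta\over 3}y^3~,\qquad L\equiv 1+\alpha y-z(\alpha+\beta y)~.
\end{eqnarray}
Here $z$ is the redshift, and $F_y=P$, $3F=H+yP$. We require $\chi^\prime>0$, or equivalently $(ry)^\prime<1$. The principal square root then gives $k_0=-z$, $k_1=1-w\chi^\prime$ and $k_2=k_3=y$.

{}From (\ref{tau}) we get $\tau_0=H+k_1P$, $\tau_1=H-zP$ and $\tau_1-\tau_2=(y-k_1)L$. Hence
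\begin{equation}
 \tau_1^\prime+{A^\prime\over A}(\tau_1-\tau_0)+{2\over r}(\tau_1-\tau_2)=\chi^\prime\left[wP{A^\prime\over A}-{2hL\over r}\right]~.
\end{equation}
For a perfect fluid of density $\rho$ and pressure $p$, the $tt$ and $rr$ equations and the constraint are therefore \cite{GM}
\begin{eqnarray}
 \label{tt}
 &&\left[r(1-w^2)\right]^\prime=r^2\rho-m^2r^2(H+k_1P)~,\\
 \label{rr}
 &&2rw^2A^\prime/A=1-w^2+r^2p+m^2r^2(H-zP)~,\\
 \label{constraint}
 &&rwPA^\prime/A=2hL~.
\end{eqnarray}
We also have $p^\prime=-(\rho+p)A^\prime/A$. The angular Einstein equation follows from these by the Bianchi identity.

We parametrize the equation of state by $\eta\equiv\int_0^p dp/(\rho+p)$, so that $\eta+\ln A$ is constant. We assume that $\rho(\eta)$ is smooth, positive and non-decreasing for $\eta>0$, and we set $\rho=p=0$ for $\eta\leq 0$. The density may jump at $\eta=0$, so both polytropes and incompressible fluids are included.

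We call a solution on $0\leq r<\infty$ {\em non-singular} if $A,w,\chi^\prime$ are positive, the metric and the scalars are smooth away from the stellar surface (including at the center), and $A,A^\prime,w,y,p$ are Lipschitz across the surface. By a {\em star} we mean a solution of EHG with a regular center, $\eta(0)=\eta_c>0$, a finite radius, $A,w>0$, and the exterior $A=w=\sqrt{1-r_*/r}$.

\subsection{Massless Solutions}

In this subsection the metric is that of a star. Define
\begin{equation}
 \psi\equiv{rA^\prime\over A}~,\qquad 1+\zeta\equiv{w\psi\over h}~,\qquad y_*\equiv{1\over\sqrt\beta}~.
\end{equation}
The constraint (\ref{constraint}) is the quadratic equation
\begin{equation}\label{quad}
 g(y)\equiv(1+\zeta)P-2L=\beta y^2-1+\zeta P+zP_y=0~.
\end{equation}
Its discriminant is $4\Delta$, where
\begin{equation}\label{Delta}
 \Delta=\beta-2\alpha\beta z+\beta^2z^2-(\beta-\alpha^2)\zeta^2~.
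\end{equation}
Let ${\overline y}(r)$ be the larger root. It tends to $y_*$ as $r\rightarrow\infty$. We call the star {\em non-degenerate} if for all $r\geq 0$
\begin{equation}\label{nondeg}
 \Delta>0~,\qquad P({\overline y})>0~,\qquad (r{\overline y})^\prime<1~.
\end{equation}
At the surface the last condition refers to both one-sided derivatives. A non-degenerate star is a global solution of CG.

\medskip
\noindent{\bf Proposition.} {\em Let $\beta>1$.

(a) If $\alpha>-\sqrt\beta$, every star whose central redshift is below a positive constant, depending only on $\alpha$ and $\beta$, is non-degenerate.

(b) If $\alpha^2<\beta$, every star satisfies the first two conditions in (\ref{nondeg}).

(c) If $\beta\geq\alpha^2+50$, every star is non-degenerate.}

\subsubsection{Bounds on the Star}

Let $\rav\equiv 3(1-w^2)/r^2$ be the mean density inside $r$. Since $A$ increases, $\rho$ is non-increasing. Hence $\rho\leq\rav$ and $\rav^\prime\leq 0$. The Einstein equations give
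\begin{equation}
 {A^\prime\over A}={r(\rav+3p)\over 6w^2}~,\qquad \left(\ln{A\over w}\right)^\prime={r(\rho+p)\over 2w^2}~.
\end{equation}
Consider the ratio of the Komar mass to the Misner-Sharp mass inside $r$,
\begin{equation}
 J\equiv{A\over w}\left(1+{3p\over\rav}\right)~.
\end{equation}
In its derivative the terms containing $\rho+p$ cancel, which leaves
\begin{equation}\label{Jprime}
 J^\prime=-{3Ap\,\rav^\prime\over w\rav^2}\geq 0~.
\end{equation}
Outside the star $J=1$, so $J\leq 1$ everywhere. Since
\begin{equation}\label{zetaJ}
 1+\zeta={1+w\over 2w}\left(1+{3p\over\rav}\right)={(1+w)J\over 2A}~,
\end{equation}
we obtain the key inequality
\begin{equation}\label{key}
 0\leq{h\over 2w}\leq\zeta\leq z~.
\end{equation}

Next we use Buchdahl's argument \cite{Buch}. By (\ref{Jprime}), the function $wA^\prime/r=J\rav/6$ has derivative $A\rav^\prime/(6w)\leq 0$. Therefore
\begin{equation}
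 A(r)\geq{wA^\prime\over r}\int_0^r{l\,dl\over\sqrt{1-\rav(r)l^2/3}}={rwA^\prime\over 1+w}~,
\end{equation}
that is, $\psi\leq(1+w)/w$. Together with $\psi\geq(1-w^2)/(2w^2)$ this gives $w\geq 1/3$ and $\psi\leq 4$. By (\ref{key}) we also have $\psi\leq 2\zeta(1+\zeta)$. Thus
\begin{equation}\label{psi}
 0\leq\psi\leq 4\min(1,\zeta)~.
\end{equation}
Finally, $\rho\leq\rav$ implies $rw^\prime\geq-(1-w^2)/w$. Taking the logarithmic derivative of the last expression in (\ref{zetaJ}), and using $J^\prime\geq 0$, we find
\begin{equation}\label{zetaprime}
 r\zeta^\prime\geq-(1+\zeta)\left({h\over w}+\psi\right)=-(2+\zeta)\psi~.
\end{equation}

\subsubsection{Solving the Constraint}

We can now prove the Proposition. Wherever $\Delta>0$ and $P({\overline y})>0$, differentiate (\ref{quad}) and use $g_y({\overline y})=2\sqrt\Delta$, $rz^\prime=-(1+z)\psi$ and (\ref{zetaprime}). This gives
\begin{equation}\label{yprime}
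 r{\overline y}^{\,\prime}\leq{\psi(2+\zeta)P+\psi(1+z)P_y\over 2\sqrt\Delta}~.
\end{equation}

For (a), note that $0\leq\zeta\leq z\leq z(0)$. As $z(0)\rightarrow 0$, we have uniformly $\Delta\rightarrow\beta$, ${\overline y}\rightarrow y_*<1$ and $P({\overline y})\rightarrow 2(1+\alpha y_*)>0$. The right side of (\ref{yprime}) tends to zero by (\ref{psi}).

For (b), $P$ is positive for all $y$. Substituting $\zeta\leq z$ in (\ref{Delta}) gives
\begin{equation}\label{Dbound}
 \Delta\geq\beta(1-\alpha z)^2+kz^2>0~,\qquad k\equiv(\beta-1)(\beta-\alpha^2)~.
\end{equation}
Moreover, $g(y_*)\geq 0$ and $g(-y_*)=2(1-\alpha y_*)(\zeta-\sqrt\beta\,z)<0$. Since $g$ is convex, $|{\overline y}|\leq y_*$. In particular, $P({\overline y})\leq 4$.

For (c), the minimum over $z$ of the lower bound in (\ref{Dbound}) is
\begin{equation}
 {\beta k\over\beta^2-\beta+\alpha^2}\geq{k\over\beta}\geq\beta-\alpha^2-1\geq 49~.
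\end{equation}
Also $\Delta\geq kz^2\geq 49\beta z^2$. Thus $\sqrt\Delta\geq 7\max(1,\sqrt\beta\,z)$. By (\ref{key}) and (\ref{psi}), $\psi(2+\zeta)\leq 12\zeta$ and $\psi(1+z)\leq 8z$. If $P_y\geq 0$, the numerator in (\ref{yprime}) is at most $12(\zeta P+zP_y)=12(1-\beta{\overline y}^2)\leq 12$. If $P_y<0$, it is at most $48z$. In both cases $r{\overline y}^{\,\prime}\leq 6/7$. Since ${\overline y}\leq y_*<1/7$, we get $(r{\overline y})^\prime<1$. This completes the proof.

We have not optimized the constant 50. The boundary $\alpha=\sqrt\beta$ in (b), however, is sharp, by the obstruction found in \cite{AMT}. A uniform star has $J=1$, so $\zeta=z$ at its center, and $z(0)$ can take any positive value. For $\alpha>\sqrt\beta>1$ and $z(0)=1/\alpha$ we get $\Delta(0)=k/\alpha^2<0$. Since (\ref{constraint}) holds for every $m$, no sequence of massive solutions of our form has $A,A^\prime,w$ converging pointwise to those of this star.

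\subsection{Massive Solutions}

We now fix a non-degenerate star, mark its fields with a bar, and choose units with $r_*=1$. Set
\begin{equation}
 x\equiv mr~,\qquad \varepsilon\equiv m^{2/3}=r_V^{-1}=m^2r_V^2~.
\end{equation}
The crossover at $r_V$ is governed by the function
\begin{equation}
 \Psi(y)\equiv F+{HP\over 1-\beta y^2}~.
\end{equation}
Indeed, $\Psi(y)=(r_V/r)^3$ is the quintic equation of the weak-field analysis \cite{KNT, CP, SNKT}. We call the couplings {\em admissible} if
\begin{equation}\label{adm}
 \beta>1~,\qquad \alpha>-\sqrt\beta~,\qquad \Psi_y>0~~{\rm for}~~0\leq y<y_*~,
\end{equation}
and we assume this from now on. Then $P$ and $H$ are positive on $(0,y_*]$, and $\Psi$ increases from $0$ to $\infty$ on $[0,y_*)$.

All couplings with $\beta>1$ and $\alpha\geq-\sqrt{5\beta/8}$ are admissible\footnote{According to \cite{SNKT}, whose $\beta$ is one third of ours, this branch of the quintic persists down to $\alpha=-[2(5-\sqrt{13})\beta/3]^{1/2}$. We do not use this fact.}. For $\alpha\geq 0$ this is clear from the form of $\Psi$. In general, with $a\equiv\alpha/\sqrt\beta$ and $v\equiv\sqrt\beta\,y$,
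\begin{equation}
 (1-v^2)^2\Psi_y=3(1+2av)^2+v^2\left[7-6a^2-(3+2a^2)v^2+v^4\right]~,
\end{equation}
and the bracket exceeds $5-8a^2$ for $0\leq v<1$.

The derivative $y^\prime$ in (\ref{tt}) can be absorbed into a mass function $\M$, because
\begin{equation}
 r^2(H+k_1P)=w(r^3F)^\prime+r^2h(H+P)~,\qquad \left[r(1-w^2)\right]^\prime=w(2rh)^\prime+h^2~.
\end{equation}
Let $\sigma(y,z)\equiv 2L/P$. Where $w,P>0$, equations (\ref{tt})--(\ref{constraint}) are equivalent to the two differential equations
\begin{eqnarray}
 \label{M1}
 &&w\M^\prime=r^2\rho-h^2-x^2h(H+P)~,\\
 \label{M2}
 &&wz^\prime=-(1+z)\sigma h/r~,
\end{eqnarray}
and two algebraic equations for $h$ and $y$,
\begin{eqnarray}
 \label{M3}
 &&\M=2rh+m^2r^3F~,\\
 \label{M4}
 &&h\left[2(\sigma-1)-(2\sigma-1)h\right]=r^2p+x^2(H-zP)~.
\end{eqnarray}

We solve this exact system in three regions, separated by $r_1$ and $r_2\equiv x_0/m$. The constants $r_1$ (large, and outside the star) and $x_0\leq 1$ (small) are fixed in Subsection 3.2.2, independently of $m$. We always take $m$ small after this choice, so that $r_1<r_V<r_2$. Constants $C$, and those implied by ${\cal O}$, never depend on $m$, $r$ or the parameters $\mu$ and $s$ introduced below.

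\subsubsection{Perturbative Asymptotic Solutions}

Here we construct a one-parameter family of decaying vacuum solutions for $x\geq x_0$. Let $X\equiv(m\M,z)$. Divide (\ref{M3}) by $r$, and write it and (\ref{M4}) in the variables $h$, $x^2y$, $x^2z$ and $\M/r$. Near the origin of these variables the equations are smooth, also in the parameter $x^{-2}\in[0,x_0^{-2}]$. Their linear parts are
\begin{equation}
 2h=\M/r-x^2y~,\qquad 2h=2x^2y-x^2z~.
\end{equation}
By the implicit function theorem, for small $x^2|X|$ they have a unique small solution,
\begin{equation}\label{far.alg}
 h={\M\over 3r}-{x^2z\over 6}+{\cal O}(x^4|X|^2)~,\qquad x^2y={\M\over 3r}+{x^2z\over 3}+{\cal O}(x^4|X|^2)~.
\end{equation}
Equations (\ref{M1}) and (\ref{M2}) become
\begin{equation}\label{lin}
 {dX\over dx}=\begin{pmatrix}-x/3&x^4/6\\ -2/(3x^2)&x/3\end{pmatrix}X+n(x,X)~,
\end{equation}
where $|n|\leq Cx^6|X|^2$ and $|\partial_Xn|\leq Cx^6|X|$. The linear part has the solutions
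\begin{equation}
 E_\pm={\rm e}^{\pm x}\left(1\mp x+{x^2\over 3}~,~{2\over 3x}\right)~.
\end{equation}
The matrix $W$ with columns $E_-,E_+$ has determinant $4/3$. Hence $|W(x)W(l)^{-1}|\leq Cl^4{\rm e}^{l-x}$ for $l\geq x\geq x_0$.

For $1/2\leq\mu\leq 2$ consider the integral equation
\begin{equation}\label{inteq}
 X(x)=m\mu E_-(x)-\int_x^\infty W(x)W(l)^{-1}n(l,X(l))\,dl~,
\end{equation}
with the norm $\|X\|\equiv\sup_{x\geq x_0}{\rm e}^{3x/4}|X|$. The integral is bounded by $C\|X\|^2{\rm e}^{-5x/4}$. Its difference at two arguments $X,{\widetilde X}$ is bounded by $C(\|X\|+\|{\widetilde X}\|)\|X-{\widetilde X}\|{\rm e}^{-5x/4}$. For small $m$ the right side of (\ref{inteq}) is therefore a contraction of a fixed small ball. Its fixed point $X_\mu$ solves (\ref{lin}) and satisfies
\begin{eqnarray}
 \label{far}
 &&X_\mu=m\mu E_-+{\cal O}(m^2{\rm e}^{-5x/4})~,\\
 \label{far.diff}
 &&X_\mu-X_{\widetilde\mu}=m(\mu-{\widetilde\mu})\left[E_-+{\cal O}(m{\rm e}^{-5x/4})\right]~.
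\end{eqnarray}
Differentiating the implicit function and using (\ref{lin}) gives $(ry)^\prime={\cal O}(m)$, so $\chi^\prime>0$ here.

Conversely, any solution of (\ref{lin}) in the ball satisfies (\ref{inteq}) for some real $\mu$. Indeed, adding the integral to it produces a decaying solution of the linear system.

\subsubsection{Non-perturbative Solutions}

We now continue $X_\mu$ inward to $r_1$. In this region $y$ becomes of order one. For $\M>0$ introduce
\begin{equation}
 \theta\equiv{\M\over\M+m^2r^3}\in[0,1]~,\qquad \kappa\equiv{\M\over r}+x^2~.
\end{equation}
In vacuum, (\ref{M3}) and (\ref{M4}) read
\begin{eqnarray}
 &&h=\kappa U~,\qquad U\equiv{1\over 2}\left[\theta-(1-\theta)F\right]~,\\
 &&\Gamma\equiv U\left[2(\sigma-1)-(2\sigma-1)\kappa U\right]-(1-\theta)(H-zP)=0~.
\end{eqnarray}
The function $\Gamma(y;\theta,z,\kappa)$ contains neither $m$ nor $r$. At $z=\kappa=0$,
\begin{equation}
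 \Gamma={1-\beta y^2\over P}\left[\theta-(1-\theta)\Psi(y)\right]~.
\end{equation}
It has the root $y_d(\theta)\equiv\Psi^{-1}(\theta/(1-\theta))$, which increases from $y_d(0)=0$ to $y_d(1)=y_*$. This root is simple on the whole closed interval: for $\theta<1$ by (\ref{adm}), and for $\theta=1$ because $\Gamma_y=-2\beta y_*/P$.

By compactness and the implicit function theorem there are $d_0\in(0,1]$, $d_1>0$ and a smooth simple root
\begin{equation}
 y=\Y(\theta,z,\kappa)~,\qquad 0\leq\theta\leq 1~,\quad |z|\leq d_0~,\quad 0\leq\kappa\leq d_0~,
\end{equation}
which is the only root within $d_1$ of $y_d(\theta)$. On it $P>0$ and $w\geq 1/2$. For every $\kappa$, the function $\Gamma$ vanishes at $y=\theta=z=0$ and has linear part $\theta-3y+z$ there. Consequently,
\begin{equation}\label{taylor}
 \Y={\theta+z\over 3}+{\cal O}(\theta^2+z^2)~,\qquad U={2\theta-z\over 6}+{\cal O}(\theta^2+z^2)~.
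\end{equation}

Put $d\equiv 4/r_1+x_0^2$. In the next three steps the constants depend only on $\alpha$ and $\beta$, and we take $d$ small compared with them.

\medskip
\noindent{\em Continuation.} Let $K\geq 1$ and $Kd\leq d_0$. Suppose that on a subinterval of $[r_1,r_2]$ ending at $r_2$ we have
\begin{equation}\label{boot}
 1/4\leq\M\leq 4~,\qquad r|z|\leq K~.
\end{equation}
Then $\kappa\leq d$ and $|z|\leq d_0$, so $\Y$ is defined. By (\ref{taylor}), $|h|\leq C\kappa(\theta+|z|)\leq C(4+Kd)/r$. Hence there is a constant $C_0$, independent of $K$, such that
\begin{equation}\label{basic}
 |h|\leq{C_0\over r}~,\qquad |z^\prime|\leq{C_0\over r^2}~,\qquad |\M^\prime|\leq C_0\left({1\over r^2}+m^2r\right)~.
\end{equation}
At $r_2$, for small $m$, (\ref{far}) gives $|\M-\mu|\leq d$ and $r_2|z|\leq 2$. Both $y$ and $\theta$ tend to zero there with $m$, so the root (\ref{far.alg}) coincides with $\Y$. Integrating (\ref{basic}) inward gives
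\begin{equation}
 r|z|\leq C_0+2~,\qquad |\M-\mu|\leq(1+C_0)d~.
\end{equation}
Choose $K=C_0+3$ and $(1+C_0)d<1/4$. The inequalities (\ref{boot}) can then never be saturated. Thus the solution exists on $[r_1,r_2]$, and it depends continuously on $\mu$.

\medskip
\noindent{\em Invertibility of the scalars.} By (\ref{basic}), the quantities $z$, $\kappa$, $rz^\prime$, $r\kappa^\prime$ and $r\M^\prime$ are all ${\cal O}(d)$. Also $r\theta^\prime=\theta(1-\theta)(r\M^\prime/\M-3)$. Therefore
\begin{equation}\label{invert}
 (ry)^\prime=y_d-3\theta(1-\theta){dy_d\over d\theta}+{\cal O}(d)\leq y_*+Cd<1~.
\end{equation}

\medskip
\noindent{\em Differences of solutions.} At fixed $r$, on the convex set (\ref{boot}), we have $\partial_\M\theta=(1-\theta)/(r\kappa)$ and $\partial_\M\kappa=1/r$. It follows that
\begin{equation}
 \partial_\M h={\cal O}(1/r)~,\quad \partial_zh={\cal O}(\kappa)~,\quad \kappa\,\partial_\M y={\cal O}(1/r)~,\quad \partial_zy={\cal O}(1)~.
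\end{equation}
Let $\delta\M,\delta z$ be the differences between the solutions for two values of $\mu$. Since $h$ and $x^2$ are ${\cal O}(\kappa)$, equations (\ref{M1}) and (\ref{M2}) give
\begin{equation}
 |\delta\M^\prime|\leq{C\kappa\over r}(S_1+S_2)~,\qquad |\delta z^\prime|\leq{C\over r^2}(S_1+d\,S_2)~,
\end{equation}
where $S_1\equiv\sup|\delta\M|$ and $S_2\equiv\sup r|\delta z|$ on $[r_1,r_2]$, and $\kappa\leq 4/r+x^2$. The integral of $\kappa/r$ is at most $d$. By (\ref{far.diff}), $r_2|\delta z(r_2)|\leq|\delta\M(r_2)|$. Integrating the first inequality from $r_1$ and the second from $r_2$, we get
\begin{equation}
 S_1\leq|\delta\M(r_1)|+Cd\,(S_1+S_2)~,\qquad S_2\leq S_1+C(S_1+d\,S_2)~.
\end{equation}
For small $d$ this implies
\begin{equation}\label{cone}
 |\delta z(r_1)|\leq C|\delta\M(r_1)|~.
\end{equation}

We now fix $x_0$ and $r_1$. We take $r_1$ large enough that, in addition, ${\overline z}<d_0$, $2{\overline h}<d_0$ and $|{\overline y}-y_*|<d_1/2$ for $r\geq r_1$. Then ${\overline y}=\Y(1,{\overline z},2{\overline h})$ there. From now on constants may depend on these choices and on the star. It remains to follow the solution more accurately on each side of $r_V$.

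\medskip
\noindent{\em Outside the Vainshtein radius.} Let $r_V\leq r\leq r_2$ and $\omega\equiv(r_V/r)^3$, so that $x^2\omega=1/r$. Both $\theta$ and $z$ are ${\cal O}(\omega)$, and (\ref{taylor}) gives
\begin{equation}\label{mid.alg}
 y={\omega\M+z\over 3}+{\cal O}(\omega^2)~,\qquad h={\M\over 3r}-{x^2z\over 6}+{\cal O}(\omega/r)~.
\end{equation}
Define remainders $\M_1,z_1$ by $X=m\mu E_-+(m\M_1,z_1)$. They obey
\begin{eqnarray}
 &&\M_1^\prime=-{m^2r\over 3}\M_1+{m^4r^4\over 6}z_1+{\cal O}(r^{-2})~,\\
 &&z_1^\prime=-{2\over 3r^2}\M_1+{m^2r\over 3}z_1+{\cal O}(\omega r^{-2})~,
\end{eqnarray}
with $\M_1={\cal O}(m)$ and $z_1={\cal O}(m^2)$ at $r_2$. Let $S_3$ be the larger of $\sup r|\M_1|$ and $\sup m^2r^4|z_1|$ on $[r_V,r_2]$. The linear terms are bounded by $m^2S_3/2$ and $S_3/r^3$, respectively. Integration from $r_2$ then gives $S_3\leq C+x_0^2S_3/2$, so $S_3\leq 2C$. Thus
\begin{equation}\label{mid}
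 \M=\mu\,{\rm e}^{-x}\left(1+x+{x^2\over 3}\right)+{\cal O}(1/r)~,\qquad z={2\mu\over 3r}\,{\rm e}^{-x}+{\cal O}(\omega/r)~.
\end{equation}

\medskip
\noindent{\em Inside the Vainshtein radius.} For $r_1\leq r\leq r_V$ we use two quantities that are constant in vacuum EHG:
\begin{equation}
 I\equiv\M-{\M^2\over 4r}~,\qquad \Sigma\equiv\ln A-{1\over 2}\ln\left(1-{I\over r}\right)~.
\end{equation}
Let $f\equiv x^2F/2$, and note that $x^2\leq 1/r$ here. By (\ref{M3}), $\M/(2r)=h+f$. Using (\ref{M1}), (\ref{rr}) and (\ref{basic}), we find
\begin{eqnarray}
 \label{I1}
 &&1-I/r=(w-f)^2=w^2+{\cal O}(m^2r^2)~,\\
 \label{I2}
 &&I^\prime=(w-f)\M^\prime+(h+f)^2={\cal O}(m^2r)~,\\
 \label{I3}
 &&{A^\prime\over A}={I\over 2r(r-I)}+{\cal O}(m^2r)~,\qquad \Sigma^\prime={\cal O}(m^2r)~.
\end{eqnarray}
In (\ref{I2}) the terms $h^2$ have cancelled. At $r_V$, (\ref{mid}) gives $I=\mu+{\cal O}(\varepsilon)$ and $\Sigma={\cal O}(\varepsilon)$. Since $m^2r_V^2=\varepsilon$, the values at $r_1$ are
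\begin{equation}\label{out}
 I_{\rm out}=\mu+{\cal O}(\varepsilon)~,\qquad \Sigma_{\rm out}={\cal O}(\varepsilon)~.
\end{equation}

\subsubsection{Interior Solutions}

For $r\leq r_1$ we construct regular solutions with $\eta(0)=\eta_c$ and $A(0)={\rm e}^s{\overline A}(0)$, where $|s|\leq s_0$ and $s_0$ is a small constant. We define $\eta$ on the whole interval by $1+z={\rm e}^{\eta-\eta_c-s}/{\overline A}(0)$.

With $u\equiv h/r^2$ and $q\equiv\M/r^3$, equations (\ref{M3}) and (\ref{M4}) become
\begin{equation}
 u={1\over 2}(q-m^2F)~,\qquad u\left[2(\sigma-1)-(2\sigma-1)r^2u\right]=p+m^2(H-zP)~.
\end{equation}
Eliminate $u$. On the star, at $m=0$, the $y$-derivative of the remaining equation is $2uw\sigma_y=-4uw\sqrt\Delta/P$. It does not vanish on $[0,r_1]$, including at the center, where $u=\rho(\eta_c)/6$. Hence $y$ is a smooth function of $(r^2,q,z,p,m^2)$ near the compact curve traced by the star. The differential equations take the form
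\begin{eqnarray}
 \label{int.ode}
 &&(r^3q)^\prime=r^2\rho(\eta)+r^4f_1~,\qquad \eta^\prime=-rf_2~,\\
 &&f_1\equiv{u\over w}\left[\rho-u-m^2(H+P)\right]~,\qquad f_2\equiv{\sigma u\over w}>0~.
\end{eqnarray}

The center is treated as in EHG (see, {\em e.g.}, \cite{RS}). Write
\begin{equation}
 \eta=\eta_c-\int_0^rlf_2\,dl~,\qquad q={1\over r^3}\int_0^r\left[l^2\rho(\eta)+l^4f_1\right]dl~,
\end{equation}
and substitute the first expression into $\rho(\eta)$ in the second. On a small fixed interval $[0,r_0]$ the resulting map of $(q,\eta)$ has Lipschitz constant ${\cal O}(r_0^2)$ in the supremum norm. It has a unique fixed point near the star, which depends smoothly on $(s,m^2)$. Each application of the map gains one derivative in the variable $r^2$, so the fixed point is smooth in $r^2$. Since $w=1-r^2u$, the metric and the scalars are smooth at the center.

For $r\geq r_0$, $\eta^\prime$ is bounded away from zero, and we use $\eta$ as the independent variable. The system for $(r,q)$ is then smooth in the unknowns and in $(s,m^2)$, and piecewise continuous in $\eta$. Its solutions depend smoothly on $(s,m^2)$, even if the density jumps at the surface.

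At $m=0$, equations (\ref{int.ode}) are the equations of EHG, whatever the value of $s$. Converting back to $r$, and using that ${\overline q}$ and ${\overline\eta}$ are Lipschitz, we conclude that
\begin{equation}\label{int}
 q={\overline q}+{\cal O}(m^2)~,\qquad \eta={\overline\eta}+{\cal O}(m^2)
\end{equation}
uniformly on $[0,r_1]$. The point $r_1$ lies in vacuum, so the data there are smooth in $(s,m^2)$. They satisfy
\begin{eqnarray}
 \label{in}
 &&I_{\rm in}=1+{\cal O}(m^2)~,\qquad \Sigma_{\rm in}=s+{\cal O}(m^2)~,\\
 \label{in.diff}
 &&\partial_s\M(r_1)={\cal O}(m^2)~,\qquad \partial_sz(r_1)=-1-z(r_1)+{\cal O}(m^2)~.
\end{eqnarray}

\section{Non-singular Massive Solutions}

We can now join the two families. In the statement we restore $r_*$, so that $r_V=(r_*/m^2)^{1/3}$ and $\varepsilon=(mr_*)^{2/3}$.

\medskip
\noindent{\bf Theorem.} {\em Let the couplings be admissible and the star non-degenerate. For all sufficiently small $m>0$ there is a non-singular solution of the exact massive equations, with the same equation of state and central pressure, that has the following properties.

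(i) For $0\leq r\leq r_V$,
\begin{eqnarray}
 &&w-{\overline w}={\cal O}(m^2r^2)~,\qquad \left[\ln(A/{\overline A})\right]^\prime={\cal O}(m^2r)~,\\
 &&p-{\overline p}={\cal O}(m^2)~,\qquad y-{\overline y}={\cal O}(\varepsilon+r^3/r_V^3)~.
\end{eqnarray}

(ii) For $r\geq r_V$, up to relative errors ${\cal O}(\varepsilon+r_V^3/r^3)$,
\begin{equation}
 (z,h,y)={r_*{\rm e}^{-mr}\over 3r}\left(2~,~1+mr~,~{1+mr+m^2r^2\over m^2r^2}\right)~.
\end{equation}

(iii) Uniformly for $0\leq r<\infty$, we have $w-{\overline w}={\cal O}(\varepsilon)$ and
\begin{equation}\label{rate}
 \ln{A\over{\overline A}}=-\varepsilon\,\Phi(r/r_V)+o(\varepsilon)~,\qquad
 \Phi(\xi)\equiv{1\over 2}\int_\xi^\infty l\left({\widehat y}-{\beta\over 3}{\widehat y}^{\,3}\right)dl>0~,
\end{equation}
where ${\widehat y}(l)\equiv\Psi^{-1}(l^{-3})\in(0,y_*)$.

(iv) Any family of non-singular solutions with this equation of state and central pressure that satisfies (ii), and has $A(0)\rightarrow{\overline A}(0)$ and $y(0)\rightarrow{\overline y}(0)$ as $m\rightarrow 0$, coincides with this one for small $m$.}

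\medskip
By the Proposition, the Theorem applies to every star when (\ref{region}) holds. For any admissible couplings it applies to all stars of small central redshift.

\medskip
\noindent{\em Existence.} Again set $r_*=1$. At $r_1$ we have $\M<2r_1$ on both sides, so $(I,\Sigma)$ determine $(\M,z)$. The matching conditions can be written as
\begin{equation}
 \mu-1=(I_{\rm in}-1)-(I_{\rm out}-\mu)~,\qquad s=\Sigma_{\rm out}-(\Sigma_{\rm in}-s)~.
\end{equation}
By (\ref{out}) and (\ref{in}), the right sides are continuous and ${\cal O}(\varepsilon)$ on the rectangle $1/2\leq\mu\leq 2$, $|s|\leq s_0$. Brouwer's fixed point theorem gives a solution with
\begin{equation}\label{match}
 \mu=1+{\cal O}(\varepsilon)~,\qquad s={\cal O}(\varepsilon)~.
\end{equation}
As $m\rightarrow 0$, the interior value of $y(r_1)$ tends to ${\overline y}(r_1)$, and $\theta(r_1)\rightarrow 1$. The interior root therefore lies within $d_1$ of $y_d(\theta)$, and equals $\Y$. Near $r_1$ the two pieces solve the same smooth system with the same data, so they join smoothly.

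We have already shown that $(ry)^\prime<1$ for $r\geq r_1$. For $r\leq r_1$, equations (\ref{int.ode}) and $p^\prime=(\rho+p)\eta^\prime$ express $(ry)^\prime$ as a continuous function of $(r,q,z,p,\rho,m^2)$. Suppose that $(ry)^\prime\geq 1$ at some radii along a sequence $m\rightarrow 0$. On a subsequence these radii converge. By (\ref{int}) and (\ref{match}), $q,z,p$ converge to their values on the star at the limiting radius. On a further subsequence $\rho$ converges to one of its one-sided values there. This contradicts (\ref{nondeg}). Thus $\chi^\prime>0$ everywhere, and the $\phi^A$ are global coordinates.

\medskip
\noindent{\em Estimates.} For $r\leq r_1$, (i) follows from (\ref{int}), (\ref{match}) and (\ref{rr}). For $r_1\leq r\leq r_V$, integrate (\ref{I2}) outward from (\ref{in}) to get $I=1+{\cal O}(m^2r^2)$. Then (\ref{I1}) and (\ref{I3}) give the bounds on the metric. The bound on $y=\Y(\theta,z,\kappa)$ follows because $1-\theta={\cal O}(m^2r^3)$, while $z-{\overline z}$ and $\kappa-2{\overline h}$ are ${\cal O}(\varepsilon)$.

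Statement (ii) follows from (\ref{match}), combined with (\ref{mid.alg}) and (\ref{mid}) for $r\leq r_2$, and with (\ref{far.alg}) and (\ref{far}) for $r\geq r_2$.

The bound on $w$ in (iii) follows from (i) and (ii). To obtain (\ref{rate}), write (\ref{rr}) in vacuum as
\begin{equation}
 2r^2w^2{A^\prime\over A}=\M-rh^2+\xi^3(H-F-zP)~,\qquad \xi\equiv r/r_V~.
\end{equation}
At fixed $\xi>0$, as $m\rightarrow 0$, we have $\M\rightarrow 1$ and $z,\kappa,rh^2\rightarrow 0$. Hence $\theta\rightarrow 1/(1+\xi^3)$ and $y\rightarrow{\widehat y}(\xi)$. Since $H-F=y-\beta y^3/3$,
\begin{equation}
 r_V^2\left[\ln(A/{\overline A})\right]^\prime\longrightarrow{\xi\over 2}\left({\widehat y}-{\beta\over 3}{\widehat y}^{\,3}\right)~.
\end{equation}
By (i) and (ii), the left side is bounded in absolute value by $C\min(\xi,\xi^{-2})$. By dominated convergence the limit holds in $L^1(0,\infty)$ with respect to $\xi$. Integrating from infinity, where $A={\overline A}=1$, gives (\ref{rate}) uniformly in $r$.

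\medskip
\noindent{\em Uniqueness.} Consider a family as in (iv). By (ii), $\|X-mE_-\|=o(m)$, and $(h,x^2y)$ is the small root (\ref{far.alg}). So for $x\geq x_0$ the solution is $X_\mu$ with $\mu\rightarrow 1$. At the center $q(0)=\rho(\eta_c)/3$ and $y(0)$ is close to ${\overline y}(0)$. So near the center it is one of the interior solutions, with $s\rightarrow 0$. Both identifications extend to $r_1$, because the root $y$ is simple throughout and the differential equations have unique solutions.

Now take two matching pairs $(\mu,s)$. By (\ref{in.diff}) and (\ref{cone}),
\begin{equation}
 |\delta s|\leq C|\delta z(r_1)|\leq C|\delta\M(r_1)|\leq Cm^2|\delta s|~.
\end{equation}
For small $m$ this forces $\delta s=0$, and the two solutions agree. This proves the Theorem.

\medskip
Since $\Phi(0)>0$, the rate $m^{2/3}$ cannot be improved. At fixed $r$ the leading correction only rescales the time coordinate. It changes the redshift seen from infinity, while the corrections to the spatial metric, the acceleration and the pressure are ${\cal O}(m^2)$. The scalars behave differently from the metric: $y$ vanishes at infinity for every $m>0$, whereas ${\overline y}\rightarrow y_*$. Thus the scalars converge to those of CG only locally.

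The last condition in (\ref{nondeg}) was used only to ensure that $\chi^\prime>0$. One may instead let the square root leave its principal branch, as in \cite{GM}, and take (\ref{tt})--(\ref{constraint}) as the field equations. Part (b) of the Proposition then gives (i)--(iii) for every star and all admissible couplings with $\alpha^2<\beta$. For a flat reference metric, this proves the absence of a critical compactness that \cite{AMT} inferred from examples.

Our results concern existence and convergence, and say nothing about stability. Analyses in scaling limits of the theory find instabilities of the asymptotically flat Vainshtein branch \cite{BCRGT, AM}. We have not treated the trace potentials of \cite{ZK}, or black holes, for which static diagonal solutions are obstructed at the horizon \cite{ZK, GM, DJ}. In the vacuum case \cite{ZK} proposed higher curvature terms as a way to obtain a smooth massless limit at all distances. For stars and the ghost-free potential, the Theorem shows that the Einstein-Hilbert term suffices.

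\end{document}
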